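\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\TD}{\mathbb{T}_{\Delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mf}{\mathrm{mf}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bl}{\bar{\ell}}
\newcommand{\bm}{\bar{m}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Optimal Inapproximability of the Partition Function for the Hard-Core and Antiferromagnetic Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the non-uniqueness region of the infinite $\Delta$-regular tree, the partition function of an antiferromagnetic 2-spin system on $n$-vertex graphs of maximum degree $\Delta$ is hard to approximate, even within a factor $e^{cn}$ for some $c>0$. We study the best possible exponent $c$.

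For the hard-core model we give an algorithm that achieves the factor $(1+\lambda)^{n/4}$ on all graphs, and we show that the constant $1/4$ is optimal as $\Delta$ and $\lambda\Delta$ grow. For the Ising model at inverse temperature $\beta\geq(1+\delta)/\Delta$ we determine the exponent on all graphs up to a factor $1+O_\delta(\Delta^{-1/2})$. On graphs of large girth we determine the exponent exactly, at fixed degree, for every antiferromagnetic 2-spin system whose interaction is $O(\Delta^{-1/2})$; the uniqueness threshold lies at $\Theta(1/\Delta)$. There the exponent is half the integrality gap of the sum-of-squares hierarchy for the Bethe functional. The lower bounds are reductions from Unique Games. The exact result rests on a way of carrying out such a reduction at fixed degree with no loss.
\end{abstract}

\section{Introduction}

For antiferromagnetic 2-spin systems on bounded-degree graphs, the boundary between easy and hard approximate counting is known: it is the uniqueness threshold of the infinite regular tree. This paper asks how well the partition function can still be approximated on the hard side.

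A 2-spin system has parameters $B_1\geq0$ and $B_2,\lambda>0$. Put $M(1,1)=B_1$, $M(0,0)=B_2$ and $M(0,1)=M(1,0)=1$. For a graph $G=(V,E)$ with $n$ vertices, the partition function is
\[
Z(G)=\sum_{\sigma\in\{0,1\}^V}w_G(\sigma),\qquad w_G(\sigma)=\lambda^{\sum_v\sigma_v}\prod_{uv\in E}M(\sigma_u,\sigma_v),
\]
and the Gibbs distribution is $w_G/Z(G)$. We always assume that the system is antiferromagnetic, that is, $B_1B_2<1$. The \emph{hard-core model} has $B_1=0$ and $B_2=1$. The \emph{Ising model} has $B_1=B_2=B=e^{-2\beta}$ with $\beta>0$, and it has no external field when $\lambda=1$. On the infinite $\Delta$-regular tree $\TD$, the hard-core model has more than one Gibbs measure iff $\lambda>(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta\sim e/\Delta$. For the Ising model without field the condition is $B<(\Delta-2)/\Delta$, so the critical $\beta$ is asymptotic to $1/\Delta$.

Below these thresholds there is an $\mathsf{FPTAS}$ \cite{Weitz,SST,LLY}, and at the thresholds the Glauber dynamics still mixes in polynomial time \cite{CCYZ}. Above them there is no $\mathsf{FPRAS}$ unless $NP=RP$. Sly \cite{Sly} proved this for the hard-core model near the threshold. Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV} proved it in the whole non-uniqueness region of both models, and for general systems with $\sqrt{B_1B_2}\geq\frac{\sqrt{\Delta-1}-1}{\sqrt{\Delta-1}+1}$. Sly and Sun \cite{SlySun} covered all antiferromagnetic 2-spin systems and ruled out even a factor $e^{cn}$ for some $c>0$; see also \cite{GSV2}. For the hard-core model at polynomially small relative distance $\delta$ above the threshold, Ju, Liu and Yin \cite{JLY} recently proved hardness within $\exp(\Omega(\delta^2n/\Delta))$. These results do not identify the best exponent $c$.

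Fix $\Delta$ and the parameters. Call $c$ \emph{achievable} on a class of graphs if some randomized polynomial-time algorithm outputs $\hat Z$ with $e^{-cn}\leq\hat Z/Z(G)\leq e^{cn}$, with probability at least $3/4$. Let $c^*$ be the infimum of the achievable exponents on graphs of maximum degree at most $\Delta$. Let $c^*_g$ be the same infimum for such graphs of girth at least $g$, and put $c^*_\infty=\lim_{g\to\infty}c^*_g$. Clearly $c^*_\infty\leq c^*$, and an $\mathsf{FPRAS}$ forces $c^*=0$.

All our algorithms are deterministic. All our lower bounds use the $NP$-hardness of Unique Games, which Khot \cite{Khot} conjectured and which is proved in the recent preprint \cite{UG}. A reader who does not wish to rely on that preprint should read them as conditional on Khot's conjecture.

For the hard-core model the answer is explicit once $\lambda$ is a large multiple of its critical value.

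\begin{theorem}\label{thm:hardcore}
For the hard-core model, $c^*\leq\frac14\log(1+\lambda)$ for all $\Delta$ and $\lambda$. Unless $NP=RP$, for every $\eps>0$ there is $K$ such that $c^*_\infty\geq(\frac14-\eps)\log(1+\lambda)$ for all $\Delta\geq K$ and $\lambda\geq K/\Delta$.
\end{theorem}

The other two theorems involve numbers $\gamma^{\mf}$ and $\gamma$, defined in Section~\ref{sec:outline}. They are the limiting integrality gaps of the sum-of-squares hierarchy for the mean-field functional and the Bethe functional. They depend only on $\Delta,B_1,B_2,\lambda$.

\begin{theorem}\label{thm:Ising}
There is an absolute constant $C$ such that the following holds for the Ising model, for all $\Delta\geq3$ and $\beta,\lambda>0$. We have $c^*\leq\frac12\gamma^{\mf}+C\beta\sqrt\Delta$ and, unless $NP=RP$, $c^*_\infty\geq\frac12\gamma^{\mf}-C\beta\sqrt\Delta$. Moreover, let $\delta>0$, $\lambda=1$ and $\beta\geq(1+\delta)/\Delta$, with $\Delta$ large in terms of $\delta$. Unless $NP=RP$, both $c^*$ and $c^*_\infty$ equal $\big(\frac12+O_\delta(\Delta^{-1/2})\big)\gamma^{\mf}$.
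\end{theorem}

Our main result is exact at fixed degree. Let $J$ be the smallest interval that contains $x/(1+x)$ for all $x=\lambda B_1^iB_2^{-j}$ with $i,j\geq0$ and $i+j\leq\Delta$. Every conditional marginal of an unpinned vertex lies in $J$. Put
\[
\tau=1-B_1B_2,\qquad \nu=\max_{p\in J}p(1-p),\qquad \vartheta=\tau\nu .
\]

\begin{condition}\label{cond}
$\Delta\geq4$ and $\vartheta\leq1/(4\sqrt\Delta)$.
\end{condition}

\begin{theorem}\label{thm:2spin}
Under Condition~\ref{cond}, $c^*_\infty\leq\gamma/2$. Unless $NP=RP$, we have $c^*_\infty=\gamma/2$, and $\gamma>0$ whenever the parameters lie in the non-uniqueness region of $\TD$.
\end{theorem}

For $\Delta\geq4$, Condition~\ref{cond} holds for the hard-core model when $\lambda\leq1/(4\sqrt\Delta)$. It holds for every system with $1-B_1B_2\leq\Delta^{-1/2}$, whatever the field. So it reaches a factor of order $\sqrt\Delta$ beyond the uniqueness threshold. For the hard-core model and for the Ising model without field, the three theorems together determine $c^*_\infty$ up to a factor $1+o_\Delta(1)$, uniformly over the entire non-uniqueness region.

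\subsection{Related work}

The idea of turning an integrality gap into Unique Games hardness is due to Raghavendra \cite{Rag}, building on \cite{KKMO,MOO}, and our reduction follows his design. His instances have unbounded degree. The usual remedy is random sparsification \cite{Trevisan,AKS}, whose loss vanishes only as $\Delta\to\infty$; see \cite{BGH} for recent work on bounded-degree Max-Cut. Theorem~\ref{thm:Ising} essentially combines these ideas with Augeri's mean-field bound \cite{Augeri}. Theorem~\ref{thm:2spin} can afford no loss, and this calls for the new ingredient in Section~\ref{sec:NP}.

Convex hierarchies were applied to partition functions by Risteski \cite{Risteski} and by Jain, Koehler and Risteski \cite{JKR}. The Bethe formula was proved for several models on locally tree-like graphs in \cite{DMS,SlySun}. Spectral conditions give locality of the Ising free energy \cite{MR}, and rapid mixing on random regular graphs up to $\lambda$ of order $\Delta^{-1/2}$ \cite{CCCYZ}. Our proof of the Bethe formula uses the pinning argument of \cite{Montanari,RT}. The algorithm in Theorem~\ref{thm:hardcore} combines occupancy inequalities in the style of \cite{DJPR} with the local-ratio idea of \cite{BE}.

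\subsection{What remains open}

One would like to know $c^*$ exactly, for every $\Delta\geq3$ and at every point of the non-uniqueness region. We do not prove this. Theorems~\ref{thm:hardcore} and~\ref{thm:Ising} hold on all graphs but are sharp only as $\Delta\to\infty$. Theorem~\ref{thm:2spin} is exact but needs large girth, and Condition~\ref{cond} meets the non-uniqueness region only for large enough $\Delta$ (for the Ising model without field, $\Delta\geq14$ suffices). We have no closed form for $\gamma$ or $\gamma^{\mf}$. The order $\Delta^{-1/2}$ is a real limit of the method, since the Bethe formula fails on random regular graphs once $(\Delta-1)\tanh^2\beta>1$ \cite{CLMS}.

\section{Proof Outline}\label{sec:outline}

Logarithms are natural, $h$ is the binary entropy, and $I$ is mutual information. All graphs have maximum degree at most $\Delta$. For $p,p'\in[0,1]$ define
\[
\phi(p)=h(p)+p\log\lambda,\qquad \psi(p,p')=\max_{(\xi,\xi')}\big\{\E\log M(\xi,\xi')-I(\xi;\xi')\big\}.
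\]
The maximum is over couplings of Bernoulli variables with means $p$ and $p'$; it can be $-\infty$ when $B_1=0$. The \emph{Bethe functional} and its maximum are
\[
\Phi_G(p)=\sum_{v\in V}\phi(p_v)+\sum_{uv\in E}\psi(p_u,p_v),\qquad \F(G)=\max_{p\in[0,1]^V}\Phi_G(p).
\]
Note that $\Phi_G(\sigma)=\log w_G(\sigma)$ for $\sigma\in\{0,1\}^V$. We will see that the maximum is attained in $J^V$, and that under Condition~\ref{cond} the function $\psi$ is smooth on $J^2$.

For each $k$ fix a finite set $D_k\subset J$ that comes within $1/k$ of every point of $J$. A \emph{pseudo-distribution of level $k$} is a family of distributions $\mu_S$ on $D_k^S$, one for each $S\subseteq V$ with $|S|\leq2k$, with two properties. The distributions are consistent under restriction. Also, the matrix indexed by assignments to at most $k$ vertices, whose entry is the probability that both assignments hold, is positive semidefinite. The \emph{value} of $\mu$ is $\sum_v\E_\mu\phi(p_v)+\sum_{uv}\E_\mu\psi(p_u,p_v)$. Let $S_k(G)$ be the largest value, and define
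\[
\gamma_k=\sup_G\frac{S_k(G)-\F(G)}{|V(G)|},\qquad \gamma=\liminf_{k\to\infty}\gamma_k .
\]
For the Ising model let $\psi^{\mf}(p,p')=-2\beta\big(pp'+(1-p)(1-p')\big)$, the value of the independent coupling. Replacing $\psi$ by $\psi^{\mf}$ defines $\Phi^{\mf}_G$, $\F^{\mf}$, $S_k^{\mf}$ and $\gamma^{\mf}$.

Theorems~\ref{thm:Ising} and~\ref{thm:2spin} follow from three lemmas.

\begin{lemma}\label{lem:bethe}
Under Condition~\ref{cond}, for every $\eps>0$ there is $g$ such that $|\log Z(G)-\F(G)|\leq\eps n$ for all $G$ of girth at least $g$.
\end{lemma}

\begin{lemma}\label{lem:hard}
Suppose $NP\neq RP$. Under Condition~\ref{cond}, $c^*_\infty\geq\gamma/2$. For the Ising model with any parameters, $c^*_\infty\geq\gamma^{\mf}/2-\beta\sqrt\Delta$.
\end{lemma}

\begin{lemma}\label{lem:positive}
Suppose $NP\neq RP$. Under Condition~\ref{cond}, $c^*_\infty>0$ in the non-uniqueness region of $\TD$. For the Ising model with $\lambda=1$ and $\beta\Delta\geq1+\delta$, we have $c^*_\infty\geq\alpha_\delta\beta\Delta-\beta\sqrt\Delta$, where $\alpha_\delta>0$ depends only on $\delta$.
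\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:Ising} and~\ref{thm:2spin}]
Assume Condition~\ref{cond} and fix $\eps>0$. Choose $k$ with $\gamma_k\leq\gamma+\eps$, so large that rounding a point of $J^V$ to $D_k^V$ changes $\Phi_G$ by at most $\eps n$. Then
\[
\F(G)-\eps n\leq S_k(G)\leq\F(G)+(\gamma+\eps)n .
\]
Semidefinite programming gives $S_k(G)$ within $\eps n$ in polynomial time. By Lemma~\ref{lem:bethe}, $S_k(G)-\gamma n/2$ is within $(\gamma/2+2\eps)n$ of $\log Z(G)$ when the girth is large. So $c^*_\infty\leq\gamma/2$, and Lemmas~\ref{lem:hard} and~\ref{lem:positive} complete Theorem~\ref{thm:2spin}.

Augeri \cite{Augeri} showed that for an Ising model with interaction matrix $Q$ and any fields, $\log Z$ exceeds the mean-field maximum by $O(\sqrt n\,\norm{Q}_F)$, with an absolute constant. Together with the Gibbs variational principle this gives, for every $G$,
\begin{equation}\label{eq:mf}
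\F^{\mf}(G)\leq\log Z(G)\leq\F^{\mf}(G)+C\beta\sqrt\Delta\,n .
\end{equation}
The same algorithm therefore shows $c^*\leq\gamma^{\mf}/2+C\beta\sqrt\Delta$. Lemma~\ref{lem:hard} gives the lower bound. This upper bound and Lemma~\ref{lem:positive} imply $\gamma^{\mf}\geq\alpha_\delta\beta\Delta$ for large $\Delta$, and the last assertion of Theorem~\ref{thm:Ising} follows.
\end{proof}

The difficulty lies in Lemma~\ref{lem:hard}. When a long-code test is sparsified, each vertex receives only $\Delta$ random queries. Its spin can adapt to these particular queries, and this raises the free energy by a constant per vertex. We show that the gain is bounded by the variance of what a vertex sees in its neighbors. We then let each long code describe a whole ball of the gap instance, and resample that ball outside a \emph{random} radius. This noise almost commutes with moving to a neighbor. As a result, the gain is paid for by entropy that the noise has already destroyed.

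Section~\ref{sec:functional} collects properties of $\psi$, and Section~\ref{sec:girth} proves Lemma~\ref{lem:bethe}. Section~\ref{sec:moment} analyzes the random graphs used in all our reductions. Section~\ref{sec:NP} proves Lemma~\ref{lem:hard}, Section~\ref{sec:hardcore} proves Theorem~\ref{thm:hardcore}, and Section~\ref{sec:remaining} proves Lemma~\ref{lem:positive}.

\section{The Bethe Functional}\label{sec:functional}

\begin{lemma}\label{lem:psi}
\begin{enumerate}
\item Where $\psi$ is finite, its slopes in each argument lie in $[\log B_1,-\log B_2]$. Moving one coordinate of $p$ to the nearest point of $J$ does not decrease $\Phi_G(p)$. The same holds for $\psi^{\mf}$ and $\Phi^{\mf}_G$.
\item Under Condition~\ref{cond}, $\psi$ is smooth near $J^2$, and on $J^2$
\[
\tau\leq-\partial_{12}\psi\leq(1+8\vartheta)\tau\leq2\tau,\qquad 0\leq-\partial_{11}\psi\leq\tau/2 .
\]
For $(p,p')\in J^2$ with $0<p<1$, the optimal coupling satisfies $|\E[\xi'\mid\xi=1]-\E[\xi'\mid\xi=0]|\leq2\vartheta$.
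\end{enumerate}
\end{lemma}

\begin{proof}
By continuity it suffices to consider interior points. Lagrange multipliers show that the optimal coupling has probabilities $x_{ab}\propto M(a,b)y^az^b$ for some $y,z>0$. The function $\psi(p,p')+h(p)+h(p')$ has gradient $(-\log y,-\log z)$. Its Hessian is therefore $-\Sigma^{-1}$, where $\Sigma$ is the covariance matrix of $(\xi,\xi')$. In particular
\[
\partial_1\psi=\log\frac{p}{1-p}-\log y=\log\frac{B_1z+1}{z+B_2}\in[\log B_1,-\log B_2].
\]
The slope of $\Phi_G$ in $p_v$ is $\log(\lambda(1-p_v)/p_v)$ plus at most $\Delta$ such terms. By the definition of $J$, it is negative above $J$ and positive below $J$. The slopes of $\psi^{\mf}$ lie in the same range. This proves item 1.

Let $w=x_{10}+x_{01}$. Since $x_{11}x_{00}=(1-\tau)x_{10}x_{01}$, we have
\begin{align*}
D:=-\Cov(\xi,\xi')&=\tau x_{10}x_{01},\\
\det\Sigma&=x_{10}x_{01}(1-w)+x_{11}x_{00}w=x_{10}x_{01}(1-\tau w).
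\end{align*}
Put $\theta=D/\det\Sigma=\tau/(1-\tau w)$. Inverting $\Sigma$ gives $\partial_{12}\psi=-\theta$ and $\partial_{11}\psi=-\theta D/(p(1-p))$.

On $J^2$ we have $w\leq\min\{1,\,p+p',\,2-p-p'\}\leq4\nu$, as one sees by distinguishing whether $J$ contains $1/2$. Since $\vartheta\leq1/8$, it follows that $\tau\leq\theta\leq\tau/(1-4\vartheta)\leq(1+8\vartheta)\tau$. The difference of conditional means has absolute value $D/(p(1-p))$. As $\det\Sigma\leq p(1-p)p'(1-p')$, this is at most $\theta p'(1-p')\leq2\vartheta$. Hence $-\partial_{11}\psi\leq4\tau\vartheta\leq\tau/2$.

If $B_1>0$ then $J\subset(0,1)$, and smoothness is clear. If $B_1=0$ then $J\subset[0,1/2)$, and $\psi$ is the smooth function
\[
(1-p)\log(1-p)+(1-p')\log(1-p')-(1-p-p')\log\frac{1-p-p'}{B_2}.\qedhere
\]
\end{proof}

We also use two simple facts. First, $\phi''\leq-1/\nu$ on $J$. Second, $\psi(\cdot,0)$ and $\psi(\cdot,1)$ are affine, except that for $B_1=0$ the value $\psi(p,1)$ is finite only at $p=0$.

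\section{The Free Energy of Graphs with Large Girth}\label{sec:girth}

In this section we assume Condition~\ref{cond} and prove Lemma~\ref{lem:bethe}. Let $N_r(v)$ be the ball of radius $r$ around $v$. We take the girth larger than $2r+1$, so that these balls induce trees.

\subsection{The lower bound}

For a partial assignment $\pi$ of spins, let $\F(\pi)$ be the maximum of $\Phi_G$ over those $p$ that agree with $\pi$. We claim that for large $r$ and every unassigned vertex $v$,
\begin{equation}\label{eq:step}
e^{\F(\pi)}\leq e^{O(4^{-r})}\big(e^{\F(\pi,\,v\leftarrow0)}+e^{\F(\pi,\,v\leftarrow1)}\big),
\end{equation}
where the constant depends only on $\Delta$ and the parameters. Assigning the vertices one at a time then gives $\F(G)\leq\log Z(G)+O(4^{-r})n$.

Assume $\F(\pi)>-\infty$. By Lemma~\ref{lem:psi} there is a maximizer $p$ whose unassigned coordinates lie in $J$. Let $\xi$ be the Markov chain on the tree $N_r(v)$ whose edge marginals are the optimal couplings for $p$. Write $s=\xi_v$. Define $p^s_u=\E[\xi_u\mid s]$ for $u\in N_r(v)$ and $p^s_u=p_u$ elsewhere. Then $p^s$ agrees with $(\pi,v\leftarrow s)$, and $\E_sp^s=p$.

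The entropy of a Markov chain on a tree is the sum of its vertex entropies minus the mutual informations of its edges. So the terms of $\Phi_G(p)$ inside the ball add up to $H(\xi)+\E\log w_{N_r(v)}(\xi)$. Given $s$, the chain is still Markov. Using its conditional edge marginals as couplings, the same terms of $\E_s\Phi_G(p^s)$ add up to at least $H(\xi\mid s)+\E\log w_{N_r(v)}(\xi)$. This is smaller by exactly $h(p_v)$.

At most $\Delta^{r+1}$ edges leave the ball. Differences of conditional means multiply along paths, so the inner endpoint $u$ of such an edge has $|p_u^s-p_u|\leq(2\vartheta)^r$. By Taylor's theorem the edge loses $O((2\vartheta)^{2r})=O((4\Delta)^{-r})$ on average over $s$. It loses nothing if one of its endpoints is assigned. Thus
\[
\F(\pi)\leq h(p_v)+\E_s\F(\pi,v\leftarrow s)+O(4^{-r}),
\]
and \eqref{eq:step} follows from Jensen's inequality.

\subsection{The upper bound}

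Let $A$ be the adjacency matrix of $G$, and let $\Pi$ project onto its eigenspaces with eigenvalue below $-2\sqrt\Delta$. If the girth exceeds $2j$, closed walks of length $2j$ lift to closed walks in $\TD$. So $\Tr A^{2j}\leq n(2\sqrt{\Delta-1})^{2j}$, and
\begin{equation}\label{eq:rank}
\Tr\Pi\leq(1-1/\Delta)^jn .
\end{equation}
Consider the Hessian of $\Phi_G$ in a direction $d$ that is supported on coordinates lying in $J$, the other coordinates lying in $J\cup\{0,1\}$. By Lemma~\ref{lem:psi} it is at most
\begin{equation}\label{eq:hess}
-\frac{\tau}{\vartheta}\norm d^2-\tau\langle d,Ad\rangle+8\vartheta\tau\Delta\norm d^2\leq-\tau\big\langle d,(A+2\sqrt\Delta)d\big\rangle\leq\Delta\norm{\Pi d}^2 .
\end{equation}
The same bound holds for the Bethe functional of an induced subgraph, with $d$ extended by zero.

Sample $\sigma$ from the Gibbs distribution and reveal its spins in a uniformly random order $v_1,\dots,v_n$. Let $p^t$ and $C_t$ be the conditional mean and covariance matrix of $\sigma$ after $t$ steps. Unrevealed coordinates of $p^t$ lie in $J$. The increments $d^t=p^{t+1}-p^t$ are orthogonal. Revealing $w$ contributes $\sum_uC_t(u,w)^2/C_t(w,w)$ to the mean of $\norm{d^t}^2$. Hence $\sum_t\E\norm{C_t}_F^2/n\leq\sum_t\E\norm{d^t}^2\leq n$. Given $\eps\in(0,1)$, there is therefore $t_0\leq\eps n$ with $\E\norm{C_{t_0}}_F^2\leq n/\eps$. By Cauchy--Schwarz,
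\begin{equation}\label{eq:pin}
\sum_{t\geq t_0}\E\norm{\Pi d^t}^2=\E\Tr(\Pi C_{t_0})\leq\sqrt{n\Tr\Pi/\eps}.
\end{equation}
Since $\log Z(G)=H(\sigma)+\E\Phi_G(p^n)$, the chain rule for entropy gives
\begin{equation}\label{eq:chain}
\log Z(G)\leq\F(G)+\eps n+\sum_{t\geq t_0}\E X_t,\qquad X_t=h(p^t_{v_{t+1}})+\Phi_G(p^{t+1})-\Phi_G(p^t).
\end{equation}

Condition on the first $t$ steps and on $w=v_{t+1}$, and let $s=\sigma_w$. Put $I_u=h(p^t_u)-\E_sh(p_u^{t+1})\geq0$. The term of a vertex $u$ contributes $-I_u$ to $\E_sX_t$, and $I_w=h(p_w^t)$.

For an edge $uu'$, let $(\xi,\xi')$ be, given $s$, the optimal coupling for $p^{t+1}$. Its unconditional law is a coupling for $p^t$. So the edge contributes at most
\[
I(\xi;\xi')-I(\xi;\xi'\mid s)=I(\xi;s)-I(\xi;s\mid\xi')\leq I_u ,
\]
and by symmetry at most $I_{u'}$.

Fix $\rho\in\{1,\dots,r\}$ and let $U=N_\rho(w)$. Charge each edge inside $U$ to its endpoint farther from $w$. These charges and the term $h(p^t_w)$ cancel the vertex terms of $U$. Charge each edge leaving $U$ to its inner endpoint. Bound the terms of $G-U$ by \eqref{eq:hess} and Taylor's theorem, noting that $\E_sd^t=0$. We obtain
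\begin{align*}
\E_sX_t&\leq\Delta\sum_{\mathrm{dist}(u,w)=\rho}I_u+\frac\Delta2\,\E_s\norm{\Pi(d^t\mathbf 1_{V\setminus U})}^2\\
&\leq\Delta\sum_{\mathrm{dist}(u,w)=\rho}I_u+\Delta\,\E_s\norm{\Pi d^t}^2+\Delta|U|\sum_{u\in U}\Pi_{uu}.
\end{align*}
The last step uses $\norm{\Pi(d^t\mathbf 1_U)}\leq\sum_{u\in U}\Pi_{uu}^{1/2}$.

Now average over $\rho$ and sum over $t$. For each $u$, the expectations of $I_u$ telescope to at most $\log2$. Each vertex plays the role of $w$ once, and balls have at most $\Delta^{r+1}$ vertices. With \eqref{eq:pin} and \eqref{eq:chain} we get
\[
\log Z(G)\leq\F(G)+\eps n+\frac{\Delta n}{r}+\Delta\sqrt{n\Tr\Pi/\eps}+\Delta^{2r+3}\Tr\Pi .
\]
Take $r$ large, and then $j$ large in \eqref{eq:rank}. This completes the proof of Lemma~\ref{lem:bethe}.\qed

\section{First Moment Analysis}\label{sec:moment}

\subsection{Random graphs with types}

A \emph{scheme} consists of a finite probability space of \emph{classes} $x$, each with at most $\Delta$ \emph{ports}. Given $x$, the ports independently draw \emph{labels} $\ell_1,\ell_2,\dots$, from distributions that may depend on $x$ and on the port. A given label can occur at no more than one port of a class. Let $\omega(\ell)$ be the probability that $\ell$ is drawn. Labels come in pairs $\ell\neq\bl$ with $\omega(\ell)=\omega(\bl)$. The \emph{type} is $t=(x,\ell_1,\ell_2,\dots)$.

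In our reductions there are polynomially many types, and their probabilities have a common denominator $N$ of polynomial size. Let $n'$ be the square of the total of the input size, the number of types and the number of labels. Put $n=Nn'$. Create $n\Pr(t)$ vertices of each type $t$, with one half-edge per port. For each pair of labels, match the half-edges labeled $\ell$ with those labeled $\bl$ uniformly at random. Finally, for a given constant $g\geq3$, delete all edges on cycles shorter than $g$. Call the resulting simple graph $G'$.

A \emph{profile} $p$ assigns a number $p_t$ to each type. Put
\[
q_\ell=\E[p_t\mid\ell\text{ is drawn}],\qquad \Lambda(p)=\E\,\phi(p_t)+\frac12\sum_\ell\omega(\ell)\,\psi(q_\ell,q_{\bl}),
\]
and define $\Lambda^{\mf}$ similarly. Below, $o(1)$ refers to the input size tending to infinity, and maxima are over profiles with values in $J$.

\begin{lemma}\label{lem:moment}
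With probability $1-o(1)$, only $o(n)$ edges are deleted and $\frac1n\log Z(G')\leq\max_p\Lambda(p)+o(1)$. For the Ising model, with probability $1-o(1)$, also $\frac1n\log Z(G')\leq\max_p\Lambda^{\mf}(p)+\beta\sqrt\Delta+o(1)$.
\end{lemma}

\begin{proof}
Each label that occurs is carried by at least $n'$ half-edges. Exploring from a vertex shows that it lies on a short cycle with probability $O(1/n')$, so $o(n)$ edges are deleted. Deleting an edge changes $\log Z$ by $O(1)$; when $B_1=0$ this holds because an endpoint has spin $0$ with probability bounded below. So we may work with the graph before deletion.

Given $\sigma$, let $p_t$ be the fraction of type-$t$ vertices with spin $1$. There are $e^{o(n)}$ such profiles, and each arises from at most $\exp(n\,\E h(p_t))$ configurations. Consider the $L=n\omega(\ell)$ edges of one pair of labels. The probability that their pairs of spins have a given empirical law $x_\ell$ is a multinomial coefficient divided by two binomial coefficients. It is at most $(L+1)^2e^{-LI(x_\ell)}$, where $I(x_\ell)$ is the mutual information under $x_\ell$. There are at most $L+1$ possible laws. Hence $\E Z\leq\exp(n\sup\Lambda+o(n))$, with the supremum over $[0,1]$-valued profiles. The slope argument of Lemma~\ref{lem:psi} lets us restrict to $J$, and Markov's inequality gives the first bound.

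By the same estimate and a union bound over the $2^n$ configurations, with probability $1-o(1)$ every $\sigma$ satisfies $\frac12\sum_\ell\omega(\ell)I(x_\ell)\leq1$. In the Ising model, Pinsker's inequality gives $\E_{x_\ell}\log M\leq\psi^{\mf}(q_\ell,q_{\bl})+\beta\sqrt{2I(x_\ell)}$. Since $\sum_\ell\omega(\ell)\leq\Delta$, Cauchy--Schwarz bounds the total error by $\beta\sqrt\Delta\,n$. Summing over $\sigma$ gives the second bound.
\end{proof}

\subsection{The gain from adapting to the labels}

Fix a profile $p$ with values in $J$. We compare it with its average over each class. Put
\[
m(x)=\E[p_t\mid x],\qquad \bm_\ell=\E[m(x)\mid\ell\text{ is drawn}],\qquad \V=\E\sum_i\Var\big(\E[p_t\mid x,\ell_i]\,\big|\,x\big),
\]
\[
\bar\Lambda=\E\,\phi(m(x))+\frac12\sum_\ell\omega(\ell)\psi(\bm_\ell,\bm_{\bl}),
\]
and define $\bar\Lambda^{\mf}$ similarly.

\begin{lemma}\label{lem:adapt}
\begin{enumerate}
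\item $\E\phi(p_t)\leq\E\phi(m(x))-\V/(2\nu)$ and $\sum_\ell\omega(\ell)(q_\ell-\bm_\ell)^2\leq\V\leq1/4$.
\item For the Ising model, $\Lambda^{\mf}(p)\leq\bar\Lambda^{\mf}+\beta\sqrt\Delta$.
\item Under Condition~\ref{cond}, $\Lambda(p)\leq\bar\Lambda+(W_1+16W_2)/(48\Delta\nu)$, where
\[
W_1=\E\sum_i\Var(\bm_{\ell_i}\mid x),\qquad W_2=\E\sum_i\Var(\bm_{\bl_i}\mid x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The labels are independent given $x$, so $\V\leq\E\Var(p_t\mid x)\leq1/4$. Now $\phi''\leq-1/\nu$ gives the first inequality. The second is Jensen's inequality applied to
\[
d_\ell:=q_\ell-\bm_\ell=\E[p_t-m(x)\mid\ell\text{ is drawn}].
\]
The function $\psi^{\mf}$ is $2\beta$-Lipschitz in each argument, and $2\beta\sum_\ell\omega(\ell)|d_\ell|\leq2\beta\sqrt{\Delta\V}$. This gives item 2.

For item 3 let $f(\ell)=\partial_1\psi(\bm_\ell,\bm_{\bl})$. Taylor's theorem and Lemma~\ref{lem:psi} give
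\[
\psi(q_\ell,q_{\bl})\leq\psi(\bm_\ell,\bm_{\bl})+f(\ell)d_\ell+f(\bl)d_{\bl}+\tau(d_\ell^2+d_{\bl}^2).
\]
With $W=\E\sum_i\Var(f(\ell_i)\mid x)$, we have
\[
\sum_\ell\omega(\ell)f(\ell)d_\ell=\E\sum_i\Cov(f(\ell_i),p_t\mid x)\leq\sqrt{W\V}.
\]
Since $\tau\leq1/(8\nu)$, item 1 yields
\[
\Lambda(p)-\bar\Lambda\leq\sqrt{W\V}+\tau\V-\frac{\V}{2\nu}\leq\sqrt{W\V}-\frac{3\V}{8\nu}\leq\frac{2\nu W}{3}.
\]
The function $\partial_1\psi$ has Lipschitz constants $\tau/2$ and $2\tau$ in its two arguments. So $W\leq\frac{\tau^2}{2}(W_1+16W_2)$. Finally, $\tau^2\nu^2\leq1/(16\Delta)$.
\end{proof}

We will use the following simple scheme twice. A \emph{weighted graph} $H$ is a symmetric distribution on pairs $(x,x')$. In the \emph{scheme of $H$}, the class $x$ is drawn from the marginal. Each port $i\in[\Delta]$ draws $x'$ given $x$ and a fair bit $o$. Its label is $(i,x,x',o)$, which is paired with $(i,x',x,1-o)$. Here $\bm_\ell=m(x)$ and $\V=\Delta\,\E(q_\ell-m(x))^2$, where $\ell$ is the label of a random port.

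\section{NP-Hardness Results}\label{sec:NP}

We now prove Lemma~\ref{lem:hard}. Each of our reductions maps an $NP$-hard problem to a random graph $G'$ for which $\frac1n\log Z(G')$ is, with high probability, at least $u$ in the YES case and at most $u'$ in the NO case. An achievable exponent below $(u-u')/2$ would give $NP\subseteq BPP$, and hence $NP=RP$. The girth $g$ is an arbitrary constant, which we take as large as Lemma~\ref{lem:bethe} requires.

\subsection{Tools}

\emph{Unique Games} \cite{Khot,UG}. For every $\eta>0$ there is $R$ such that the following is $NP$-hard. We are given a bipartite graph on $\mathcal A\cup\mathcal B$ with a permutation $\pi_{ab}$ of $[R]$ on each edge. A labeling $L$ satisfies the edge $ab$ if $\pi_{ab}(L(a))=L(b)$. We must distinguish the case where some labeling satisfies at least a $1-\eta$ fraction of the edges (YES) from the case where none satisfies more than an $\eta$ fraction (NO). By a standard transformation we may assume that the graph is biregular.

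\emph{The invariance principle} \cite{MOO,IM}. Let $\Omega$ be a finite probability space and $f:\Omega^R\to[0,1]$. The operator $T_\eps$ resamples each coordinate independently with probability $\eps$. The influence $\Inf_j(f)$ is the expected variance of $f$ in coordinate $j$, and $\sum_j\Inf_j(T_\eps f)\leq1/\eps$. Write $f$ as a multilinear polynomial in orthonormal bases of the mean-zero functions of the coordinates. Replacing the basis functions by independent standard Gaussians defines $f^{\mathrm G}$. Given $\Omega$, $\eps$ and a bounded uniformly continuous $\Psi:\mathbb R^2\to\mathbb R$, there is $\kappa>0$, independent of $R$, with the following property. If $f_1,f_2$ are images under $T_\eps$ of $[0,1]$-valued functions and have all influences at most $\kappa$, then
\[
\big|\E\Psi(f_1,f_2)-\E\Psi(f_1^{\mathrm G},f_2^{\mathrm G})\big|\leq\eps .
\]
This is proved in \cite{IM} for Lipschitz $\Psi$, and it extends by uniform approximation.

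\subsection{The reduction}

Assume Condition~\ref{cond} and $\gamma>0$; the mean-field case is treated at the end. Fix a small rational $\eps>0$. Constants in $O(\eps)$ depend only on $\Delta$ and the parameters.

Choose $r$ with $1/(\nu\sqrt r)\leq\eps$. Choose $k\geq\Delta^{r+1}$, a graph $G=(V,E)$ without isolated vertices, and a pseudo-distribution $\mu$ of level $k$ on $G$ whose value is at least $\F(G)+(\gamma-\eps)|V|$. After mixing with the uniform distribution and perturbing, we may assume that the probabilities in $\mu$ are positive and rational. For a vertex $v$, let $(\Omega_v,\mu_v)$ be the distribution that $\mu$ gives on $N_r(v)$. For an edge $e=vv'$, let $(\Omega_e,\mu_e)$ be the one on $N_r(v)\cup N_r(v')$. All these objects have constant size.

Given a Unique Games instance with $\eta\leq\eps$ small enough, we define a scheme. A class is $x=(v,b,y)$, where $v\in V$ and $b\in\mathcal B$ are uniform and $y\sim\mu_v^{\otimes R}$. It has one port for each edge $e=vv'$ at $v$. This port draws its label as follows.
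\begin{enumerate}
\item Choose a uniform neighbor $a$ of $b$ and a uniform radius $\rho\in\{1,\dots,r\}$.
\item Independently for each $j\in[R]$, draw $z_j\in\Omega_e$. With probability $1-\eps$, draw it from $\mu_e$ conditioned to agree with $y_{\pi_{ab}(j)}$ on $N_\rho(v)$. Otherwise draw it from $\mu_e$.
\item The label is $\ell=(v,v',a,z)$, and it is paired with $\bl=(v',v,a,z)$.
\end{enumerate}
Given $v$ and the port, $a$ is uniform and $z\sim\mu_e^{\otimes R}$ is independent of $a$. Hence $\omega(\ell)=\omega(\bl)$. The scheme has polynomial size, and the reduction outputs its graph $G'$.

\subsection{Completeness}

Let $L$ satisfy a $1-\eta$ fraction of the edges. Give each vertex of class $(v,b,y)$ the value $y_{L(b)}(v)\in J$. For all but an $\eps+\eta$ fraction of the half-edges, this equals the value $z_{L(a)}(v)$ read from the label. The pair $(z_{L(a)}(v),z_{L(a)}(v'))$ has the law that $\mu$ gives on $\{v,v'\}$, and $\psi$ is bounded on $J^2$. By Lemma~\ref{lem:bethe}, with probability $1-o(1)$,
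\begin{equation}\label{eq:yes}
\frac1n\log Z(G')\geq\frac{\F(G')}{n}-\eps\geq\frac{\F(G)}{|V|}+\gamma-O(\eps).
\end{equation}

\subsection{Soundness}

In the NO case we show that every profile with values in $J$ satisfies
\begin{equation}\label{eq:no}
\Lambda(p)\leq\frac{\F(G)}{|V|}+O(\eps).
\end{equation}
With Lemma~\ref{lem:moment} and \eqref{eq:yes}, this gives $c^*_\infty\geq\gamma/2$.

\paragraph{Step 1: the function $\bm$ does not depend on the port.}
Write $m_{v,b}(y)=m(v,b,y)$. Let $P_{v,\rho}$ be conditional expectation given the restrictions of all $R$ coordinates to $N_\rho(v)$, and let $P_v=\frac1r\sum_{\rho=1}^rP_{v,\rho}$. These operators commute with $T_\eps$. Given the label $(v,v',a,z)$, the vertex $b$ is a uniform neighbor of $a$, the radius is uniform, and $y$ is obtained from $z$ by the reverse resampling. Therefore
\begin{equation}\label{eq:F}
\bm_\ell=F_{v,a}(z):=\E_{b\sim a}\,(T_\eps P_vm_{v,b})(z\circ\pi_{ab}^{-1}).
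\end{equation}
This depends only on $v$, $a$ and the restriction of $z$ to $N_r(v)$. Put $s_v=\E[(m(x)-F_{v,a}(z))^2\mid v]$, and let $s$ be the average of $s_v$ over $V$. Since $\bm_\ell$ is a conditional expectation of $m(x)$,
\begin{equation}\label{eq:slack}
\E\phi(m(x))\leq\E\phi(F_{v,a}(z))-\frac{s}{2\nu}.
\end{equation}
A conditional variance given $x$ is at most the mean square distance to $m(x)$. Hence $W_1\leq\Delta s$.

\paragraph{Step 2: the noise almost commutes with moving along an edge.}
Fix $e=vv'$ and a function $F(a,z)$ on $\mathcal A\times\Omega_e^R$ with values in $[0,1]$. The operator
\[
(\mathcal KF)(b,y)=\E_{a\sim b}(T_\eps F)(a,y\circ\pi_{ab}),\qquad y\in\Omega_e^R,
\]
is a contraction in $L^2$. When a class $x$ over $v$ draws its label for the edge $e$, we have $\E[F\mid x]=\mathcal KP_vF$. So the mean conditional variance of $F$ is $\norm F^2-\norm{\mathcal KP_vF}^2$. For a class over $v'$ it is $\norm F^2-\norm{\mathcal KP_{v'}F}^2$.

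Write $P'_\rho=P_{v',\rho}$ for $0\leq\rho\leq r$, and let $P'_{r+1}$ be the identity. Since $N_{\rho-1}(v')\subseteq N_\rho(v)\subseteq N_{\rho+1}(v')$, both projections $P_{v,\rho}$ and $P'_\rho$ lie between $P'_{\rho-1}$ and $P'_{\rho+1}$. Their difference has norm at most $1$, so
\[
\norm{(P_{v,\rho}-P'_\rho)F}\leq\norm{(P'_{\rho+1}-P'_{\rho-1})F}.
\]
The squares of the right-hand sides sum to at most $2$, by orthogonality. Hence $\norm{(P_v-P_{v'})F}\leq\sqrt{2/r}$, and the two mean conditional variances differ by at most $3/\sqrt r$.

Apply this to $F(a,z)=F_{v',a}(z)=\bm_{\bl}$. Its mean conditional variance over $v'$ is at most $s_{v'}$. Summing over ports gives $W_2\leq\Delta(s+3/\sqrt r)$.

\paragraph{Step 3: the gain from adapting is paid for.}
By Lemma~\ref{lem:adapt},
\[
\Lambda(p)\leq\bar\Lambda+\frac{17s}{48\nu}+\frac{1}{\nu\sqrt r}.
\]
Since $17/48<1/2$, inequality \eqref{eq:slack} gives
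\begin{equation}\label{eq:test}
\Lambda(p)\leq\frac1{|V|}\,\E_a\Big[\sum_{v\in V}\E\,\phi(F_{v,a})+\sum_{vv'\in E}\E\,\psi(F_{v,a},F_{v',a})\Big]+\eps .
\end{equation}

\paragraph{Step 4: rounding.}
Extend $\phi$ and $\psi$ to all real arguments by first moving each argument to the nearest point of $J$. Let $\kappa$ be small enough for the invariance principle to apply to these functions on all the spaces $\Omega_v$ and $\Omega_e$. Call $a$ \emph{bad} if $\Inf_j(F_{v,a})>\kappa$ for some $v$ and $j$.

Influences are convex, and $P_{v,\rho}$ does not increase them. So for a bad $a$, equation \eqref{eq:F} shows that at least a $\kappa/2$ fraction of its neighbors $b$ have $\Inf_{\pi_{ab}(j)}(T_\eps m_{v,b})\geq\kappa/2$. For each $b$, at most $2|V|/(\eps\kappa)$ coordinates have influence at least $\kappa/2$ on some $T_\eps m_{v,b}$. Label $b$ by a random such coordinate, and label each bad $a$ by its $j$. In expectation this satisfies at least a $\Pr(a\text{ is bad})\,\eps\kappa^2/(4|V|)$ fraction of the edges. So if $\eta$ is small enough, at most an $\eps$ fraction of the $a$ are bad.

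Fix an $a$ that is not bad. Positive semidefiniteness of $\mu$ gives a single Gaussian family $(g_f)$, indexed by all $v$ and all mean-zero functions $f$ on $\Omega_v$, with $\E g_fg_{f'}=\E_\mu ff'$. Using $R$ independent copies of it, we define all the variables $F^{\mathrm G}_{v,a}$ on one probability space. For an edge $e=vv'$, the pair $(F^{\mathrm G}_{v,a},F^{\mathrm G}_{v',a})$ has the law that appears in the invariance principle for $\Omega_e$, because that law depends only on these covariances. So the bracket in \eqref{eq:test} is within $O(\eps)|V|$ of $\E\,\Phi_G(\hat p)$, where $\hat p_v$ is the point of $J$ nearest to $F_{v,a}^{\mathrm G}$. Since $\Phi_G(\hat p)\leq\F(G)$ always, \eqref{eq:no} follows.

\paragraph{The mean-field case.}
Run the same reduction with a gap instance for $\Phi^{\mf}$. Completeness follows from the first inequality in \eqref{eq:mf}. For soundness, Lemma~\ref{lem:moment} and item 2 of Lemma~\ref{lem:adapt} give $\frac1n\log Z(G')\leq\max_p\bar\Lambda^{\mf}+2\beta\sqrt\Delta+o(1)$. Steps 1 and 4 do not use Condition~\ref{cond}, and they give $\bar\Lambda^{\mf}\leq\F^{\mf}(G)/|V|+O(\eps)$. The two cases are thus separated by $\gamma^{\mf}-2\beta\sqrt\Delta-O(\eps)$. This completes the proof of Lemma~\ref{lem:hard}.\qed

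\section{The Hard-Core Model on General Graphs}\label{sec:hardcore}

In this section we prove Theorem~\ref{thm:hardcore}.

\subsection{The algorithm}

Allow each vertex its own activity $\lambda_v$. Put $a_v=\lambda_v/(1+\lambda_v)$ and $D_v=\sum_{u\sim v}a_u$. Let $p_v$ be the probability that $v$ is occupied.

\begin{lemma}\label{lem:occ}
For every graph, $\sum_va_v\leq\sum_v(1+2D_v)p_v\leq\sum_v(1+D_v)a_v$.
\end{lemma}

\begin{proof}
Let $y_v$ be the probability that $v$ has no occupied neighbor, so that $p_v=a_vy_v$. The union bound gives $1-y_v\leq\sum_{u\sim v}p_u$. Multiplying by $a_v$ and summing, we get $\sum_va_v\leq\sum_v(1+D_v)p_v$, which implies the first inequality.

Let $u\sim v$. The probability that $u$ is the only occupied neighbor of $v$ equals $\lambda_u$ times the probability that neither $u$ nor $v$ has an occupied neighbor. This is at least $a_u(y_u+y_v-1)$. These events are disjoint for different $u$, so $\sum_{u\sim v}a_u(y_u+y_v-1)\leq1-y_v$. Multiplying by $a_v$ and summing gives the second inequality.
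\end{proof}

Lower the activities continuously, starting from $\lambda_v(0)=\lambda$, according to
\[
\frac{d}{dt}\log\lambda_v=-(1+2D_v).
\]
Then $\lambda_v(t)\leq\lambda e^{-t}$, and
\[
-\frac{d}{dt}\log Z=\sum_v(1+2D_v)p_v,\qquad -\frac d{dt}\sum_v\log(1+\lambda_v)=\sum_v(1+2D_v)a_v .
\]
Let $\mathcal L=\int_0^\infty\sum_va_v(t)\,dt$. Integrating Lemma~\ref{lem:occ} gives
\[
\mathcal L\leq\log Z(G)\leq\frac{\mathcal L}{2}+\frac n2\log(1+\lambda).
\]
The midpoint of this interval is within $\frac n4\log(1+\lambda)$ of $\log Z(G)$.

In the variables $\log\lambda_v$, the right-hand side of the differential equation is bounded and Lipschitz in the maximum norm, with constants depending only on $\Delta$. The part of $\mathcal L$ after time $t$ is at most $\lambda e^{-t}n$. So Euler's method, with a number of steps independent of $n$, gives $\mathcal L$ within $\eps n$. Hence $c^*\leq\frac14\log(1+\lambda)$.

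\subsection{The matching lower bound}

We use the following consequence of the hardness of Unique Games, due to Austrin, Khot and Safra \cite{AKS}. For every $\eps>0$ there is $\eta>0$ such that, for every $\eta'>0$, it is $NP$-hard to distinguish the following two cases for a weighted graph $H$. The weights have a polynomial common denominator.
\begin{itemize}
\item YES: some set $S$ has $\Pr(x\in S)\geq\frac12-\eps$ and $\Pr(x,x'\in S)\leq\eta'$.
\item NO: every set $S$ with $\Pr(x\in S)\geq\eps$ has $\Pr(x,x'\in S)\geq\eta$.
\end{itemize}
Fix a small $\eps$ and let $K=\lceil64/(\eta\eps^2)\rceil$. Let $\Delta\geq K$, $\lambda\geq\lambda_0:=K/\Delta$ and $\eta'=\eps/\Delta$. Build $G'$ from the scheme of $H$.

In the YES case, take the vertices whose class lies in $S$ and discard one endpoint of each edge among them. This leaves an independent set of size at least $(\frac12-2\eps)n$. So $\log Z(G')\geq(\frac12-2\eps)n\log(1+\lambda)$.

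In the NO case we first work at activity $\lambda_0\leq1$. Here $J=[0,a]$ with $a=\lambda_0/(1+\lambda_0)$, and $\nu\leq a$. Also $\psi(p,p')\leq-pp'$, because $\psi$ vanishes on the axes and $\partial_{12}\psi\leq-1$. By item 1 of Lemma~\ref{lem:adapt},
\begin{equation}\label{eq:hc}
\Lambda(p)\leq\E\phi(m(x))-\Delta\,\E\Big[\frac{q_\ell q_{\bl}}2+\frac{(q_\ell-m(x))^2+(q_{\bl}-m(x'))^2}{4a}\Big].
\end{equation}
Let $S=\{x:m(x)\geq\eps a\}$.

Suppose $\Pr(x\in S)\geq\eps$. Then $x,x'\in S$ with probability at least $\eta$. In that event either both $q_\ell$ and $q_{\bl}$ are at least $\eps a/2$, or one of them differs from its $m$ by at least $\eps a/2$. Either way the bracket in \eqref{eq:hc} is at least $\eps^2a^2/16$. Since $a\geq\lambda_0/2$, the subtracted term is at least $K\eta\eps^2\lambda_0/64\geq\lambda_0\geq\max\phi$. So $\Lambda(p)\leq0$.

Otherwise $\E m(x)\leq2\eps a$. The function $\phi$ is concave and increasing on $J$. For $u\in(0,1]$ it satisfies
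\[
\phi(ua)\leq ua\Big(1+\log\frac{1+\lambda_0}{u}\Big)\leq u\Big(2+\log\frac1u\Big)\log(1+\lambda_0).
\]
So $\Lambda(p)\leq\eps'\log(1+\lambda_0)$, where $\eps'=2\eps(2+\log\frac1{2\eps})$. By Lemma~\ref{lem:moment}, $\log Z_{\lambda_0}(G')\leq(\eps'+o(1))n\log(1+\lambda_0)$, where the subscript indicates the activity.

To pass to $\lambda$, let $j=\lceil\log(1+\lambda)/\log(1+\lambda_0)\rceil$. In the expansion of $Z_{\lambda_0}^j$, keep only the $j$-tuples of independent sets whose union is independent. Their total weight is the partition function at activity $(1+\lambda_0)^j-1\geq\lambda$. Therefore
\[
\log Z_\lambda(G')\leq j\log Z_{\lambda_0}(G')\leq(2\eps'+o(1))\,n\log(1+\lambda).
\]
Thus $c^*_\infty\geq(\frac14-\eps-\eps')\log(1+\lambda)$ unless $NP=RP$. Since $\eps'\to0$ as $\eps\to0$, Theorem~\ref{thm:hardcore} follows.\qed

\section{Remaining Proofs}\label{sec:remaining}

\begin{proof}[Proof of Lemma~\ref{lem:positive}]
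By \cite{KKMO,MOO} and the hardness of Unique Games, the following is $NP$-hard for every small $\eta>0$. Given a weighted graph $H$, whose weights have a polynomial common denominator, distinguish the case where some cut has weight at least $1-\eta$ from the case where every cut has weight at most $1-\sqrt\eta/2$. Build $G'$ from the scheme of $H$. Put
\[
\chi(p,p')=\tfrac12\big(\phi(p)+\phi(p')\big)+\tfrac\Delta2\,\psi(p,p'),
\]
and let $\chi^*$ be its maximum on $[0,1]^2$.

Assume Condition~\ref{cond} and non-uniqueness. The function $2\chi$ is the first-moment exponent of random $\Delta$-regular bipartite graphs. By \cite[Lemma~1]{GSV} and its proof, the only maximizers are $(p^+,p^-)$ and $(p^-,p^+)$, where $p^-<p^+$ are the marginals of the two extremal measures on $\TD$. They lie in $J$. In the YES case, assign $p^+$ and $p^-$ to the two sides of the cut. By Lemma~\ref{lem:bethe}, $\frac1n\log Z(G')\geq\chi^*-O(\eta)$ when $g$ is large.

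In the NO case, fix a profile. The label $\ell_i$ determines $x$, and given $x$ the label $\ell_{i+1}$ (indices modulo $\Delta$) is independent of $\ell_i$. Since $\phi''\leq-4$,
\[
\E\phi(q_{\ell_i})-\E\phi(p_t)\geq2\,\E(p_t-q_{\ell_i})^2\geq2\,\E(q_{\ell_{i+1}}-m(x))^2 .
\]
Averaging over $i$ gives
\[
\Lambda(p)\leq\E\big[\chi(q_\ell,q_{\bl})-(q_\ell-m(x))^2-(q_{\bl}-m(x'))^2\big].
\]
The bracket is at most $\chi^*$. By compactness there is $\alpha>0$ such that it is at most $\chi^*-\alpha$ whenever $m(x)$ and $m(x')$ lie on the same side of $(p^++p^-)/2$. This event has probability at least $\sqrt\eta/2$. So Lemma~\ref{lem:moment} gives $\frac1n\log Z(G')\leq\chi^*-\alpha\sqrt\eta/2+o(1)$. For small $\eta$ the two cases are separated by a constant independent of $g$, and hence $c^*_\infty>0$.

For the Ising model with $\lambda=1$ and $b=\beta\Delta\geq1+\delta$, define $\chi$ with $\psi^{\mf}$ in place of $\psi$:
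\[
\chi(p,p')=\tfrac12\big(h(p)+h(p')\big)-\tfrac b2\big(1+(2p-1)(2p'-1)\big).
\]
If $p$ and $p'$ lie on the same side of $1/2$, then $\chi\leq\log2-b/2$. Taking $p'=1-p$ shows that $\chi^*\geq\log2-b/2+\alpha b$, where now
\[
\alpha=\max_p\Big\{\frac{(2p-1)^2}{2}-\frac{\log2-h(p)}{1+\delta}\Big\}>0 .
\]
The range of $\chi$ has length at most $2b$. So in the YES case \eqref{eq:mf} gives $\frac1n\log Z(G')\geq\chi^*-2b\eta-o(1)$. In the NO case, Lemmas~\ref{lem:moment} and~\ref{lem:adapt} give
\[
\frac1n\log Z(G')\leq\max_m\E\chi(m(x),m(x'))+2\beta\sqrt\Delta+o(1)\leq\chi^*-\frac{\alpha b\sqrt\eta}2+2\beta\sqrt\Delta+o(1).
\]
Choosing $\eta$ small in terms of $\delta$ proves the second assertion.
\end{proof}

\end{document}
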